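\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dlog}{dlog}
\newcommand{\PP}{\mathbf P}
\newcommand{\bL}{\mathbf L}
\newcommand{\cO}{\mathscr O}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cP}{\mathcal P}
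\newcommand{\cQ}{\mathcal Q}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cW}{\mathcal W}
\newcommand{\sa}{\mathsf a}\newcommand{\sfb}{\mathsf b}
\newcommand{\sfc}{\mathsf c}\newcommand{\se}{\mathsf e}
\newcommand{\sm}{\mathsf m}
\newcommand{\eps}{\varepsilon}
\newcommand{\cone}{C_{\mathrm{eff}}(X)^{\vee}}
\let\leq\leqslant
\let\geq\geqslant

\title{A generalized del Pezzo surface with too few curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be the split generalized del Pezzo surface of degree $2$ and type $\mathbf D_4+3\mathbf A_1$ over a finite field of characteristic $2$. We count the morphisms from an arbitrary curve to $X$. Outside an explicit thin set, their number is asymptotic to $13/14$ times the prediction of Manin and Peyre. Away from the negative curves, this thin set contains no morphism of odd anticanonical degree, so no exceptional set containing the negative curves can restore the prediction. Manin's conjecture with Peyre's constant is therefore false for generalized del Pezzo surfaces over global function fields.
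\end{abstract}

\maketitle

\section{Introduction}

This text concerns Manin's conjecture on the number of morphisms of given anticanonical degree from a curve over a finite field to a generalized del Pezzo surface. Peyre's leading constant \cite{Pey12} is a product $\alpha(X)\gamma(X)$. The factor $\gamma(X)$ is the expected density of morphisms of a given multidegree, and $\alpha(X)$ measures the cone of possible multidegrees, the dual of the effective cone. For twenty surfaces whose Cox ring has one relation, Bourqui \cite{Bou} proved the expected formula on an explicit part of this cone. One would like to extend it to the whole cone and to all generalized del Pezzo surfaces, after removing a suitable exceptional set.

We show that this is impossible. Here is a simplified form of the result.

\begin{thm}\label{thm:intro}
Let $k$ be a finite field of characteristic $2$, with $q$ elements, and let $C$ be a smooth, projective, geometrically integral $k$-curve. Let $X$ be the split generalized del Pezzo surface of degree $2$ and type $\mathbf D_4+3\mathbf A_1$ constructed in Section~\ref{sec:surface}, and let $U$ be the complement of its negative curves.

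As $n\to\infty$ through odd integers, the number of morphisms $C\to X$ of anticanonical degree $n$ whose image meets $U$ is asymptotic to
\[
\frac{13}{14}\,\alpha(X)\,\gamma(X)\,n^7q^n .
\]
The same formula holds for even $n$ after the removal of an explicit thin set.
\end{thm}

The precise statement is Theorem~\ref{thm:main}. We make three comments.

First, the familiar counterexamples to Manin's conjecture, beginning with \cite{BT96}, have too many points. The remedy proposed in \cite{Pey03} is to remove a thin set. Beheshti, Lehmann, Riedl and Tanimoto \cite{BLRT} observed such an excess on generalized del Pezzo surfaces of characteristic $2$ and $3$ whose anticanonical curves are all singular, and traced it to inseparable covers. These surfaces are classified in \cite{KN}, and $X$ is one of them. Theorem~\ref{thm:intro} exhibits a deficit, which no removal can repair.

Second, the wrong factor is $\alpha(X)$. One fourteenth of the dual effective cone carries essentially no morphisms outside the thin set. This follows from the Riemann--Hurwitz formula. Most of the work goes into proving that the density on the rest of the cone is exactly $\gamma(X)$, and that its boundary does not make up the loss.

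Third, the result holds for every even $q$ and in every genus. For comparison, recent asymptotic formulas over function fields treat split quintic del Pezzo surfaces \cite{BFG} and, for large $q$ and on a truncated cone, certain quartic ones \cite{DLTT,Tan1}; see \cite{Tan2} for upper bounds in lower degree. We prove nothing about del Pezzo surfaces with ample anticanonical class, and no asymptotic formula in odd characteristic. In particular there is no conflict with the conjectures of Lehmann and Tanimoto \cite{LT,Tan2}, which concern globally $F$-regular Fano varieties.

As in \cite{Bou}, the problem is lifted to a trinomial equation, here
\[
a_1b_1e_1^2+a_2b_2e_2^2+a_3b_3e_3^2=0
\]
(compare \cite{Der}). When the $e_i$ are small, we treat it as a multiplicative congruence and use Weil's Riemann hypothesis. When they are large, we change variables. In characteristic $2$, the map $x\mapsto(dx/x,\,dx/(x+1))$ is a bijection from non-square functions to pairs of distinct nonzero logarithmic differentials. After this substitution the equation disappears, and only congruences remain. We handle them by an adelic Poisson formula, as Batyrev and Tschinkel \cite{BT98} do for tori. A count of lines in vector bundles of rank two, in the spirit of the lattice arguments of \cite{HB}, supplies the missing upper bounds.

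\section{Geometric Manin conjectures}\label{sec:conj}

Throughout, $k$, $q$ and $C$ are as in Theorem~\ref{thm:intro}. Let $K$, $g$ and $h_C$ be the function field, genus and class number of $C$, and put
\[
\varrho=\frac{h_C\,q^{1-g}}{q-1}.
\]
For a place $v$ we write $q_v=q^{\deg v}$ and $z_v=q_v^{-1}$, or simply $z$.

Let $X$ be a split generalized del Pezzo surface over $k$ of Picard rank $\rho$, with primitive canonical class. We identify $X(K)$ with the set of morphisms $f\colon C\to X$. Such a morphism has a multidegree $y\in\Pic(X)^\vee$ and a height $h(y)=\langle y,-K_X\rangle$. Put
\begin{gather}
\gamma(X)=\varrho^{\rho}q^{2(1-g)}\prod_v(1-z_v)^{\rho}(1+\rho z_v+z_v^2),\label{eq:gamma}\\
\alpha(X)=\frac1{(\rho-1)!}\int_{\cone}\exp(-h(y))\,dy,
\end{gather}
where $\Pic(X)^\vee$ has covolume $1$.

\begin{defi}
Let $T\subset X(K)$ contain the $K$-points of the negative curves. The \emph{Manin--Peyre formula holds outside $T$} if
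\[
\#\{f\in X(K)\setminus T:\ h(f)=n\}\sim\alpha(X)\gamma(X)\,n^{\rho-1}q^n\qquad(n\to\infty).
\]
\end{defi}

Since the main term grows geometrically, it is equivalent to ask for the corresponding formula for points of height at most $n$. When $T$ is Zariski closed, the formula follows from the property called \emph{Manin~I} in \cite{Bou}. The thin set version of the conjecture allows $T$ to contain, in addition, the images of the $K$-points of finitely many generically finite covers of degree $>1$, possibly inseparable.

Two further properties are considered in \cite{Bou}, for multidegrees $y$ far from the boundary of $\cone$ and morphisms meeting a fixed open set. \emph{Manin~II} asks that their number be asymptotic to $\gamma(X)q^{h(y)}$. \emph{Geometric Manin} asks that their moduli space be geometrically irreducible of the expected dimension.

We use the following conventions. The number $\eps>0$ is arbitrarily small and may change from line to line. Implied constants may depend on $k$, $C$, $\eps$ and on a parameter $\eta>0$ when one is present. Divisors on $C$ are defined over $k$, and are effective unless we say otherwise. There are $\varrho q^n+O(1)$ of them of degree $n\geq0$. We often use the divisor bound: for fixed $B$,
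\begin{equation}\label{eq:divbound}
\prod_{v\in\cN}B\,(1+v(\cN))^B\ll q^{\eps\deg\cN}.
\end{equation}

\section{The surface and the lifting of the counting problem}\label{sec:surface}

\subsection{The surface}
Let $p_1=0$, $p_2=\infty$, $p_3=1$ in $\PP^1$. Complete the total space of $\cO_{\PP^1}(2)$ to a Hirzebruch surface, with zero section $S_+$ and section at infinity $S_-$. For each $i$, let $A_i$ be the fibre over $p_i$. Blow up $A_i\cap S_+$, with exceptional curve $B_i$, and then $A_i\cap B_i$, with exceptional curve $E_i$. Strict transforms keep their names. This gives $\pi\colon X\to\PP^1$, with fibre class $F$.

The curves $S_-,A_i,B_i$ are $(-2)$-curves, in the configuration $\mathbf D_4+3\mathbf A_1$, and $S_+,E_i$ are $(-1)$-curves. Let $U$ be the complement of these eleven curves. The classes $F,S_-,A_i,E_i$ form a basis of $\Pic(X)$, so $\rho=8$. We have
\begin{gather*}
F=A_i+B_i+2E_i,\qquad S_++\sum_i(B_i+E_i)=S_-+2F,\\
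-K_X=S_++S_-+2F-\sum_iE_i .
\end{gather*}
The scaling action of $\mathbf G_m$ lifts to $X$, and every effective divisor is linearly equivalent to an invariant one. Hence the eleven curves generate the effective cone. It follows that $-K_X$ is nef, and $K_X^2=2$.

For $y\in\Pic(X)^\vee$, let $a_i,b_i,e_i,s_\pm,d$ be its values on $A_i,B_i,E_i,S_\pm,F$, and put
\[
m=d-e_1-e_2-e_3 .
\]
The cone $\cone$ is defined by $a_i,b_i,e_i,s_\pm\geq0$, and
\begin{equation}\label{eq:rel}
\begin{gathered}
d=a_i+b_i+2e_i,\qquad s_+-s_-=\sum_i(a_i+e_i)-d,\\
h(y)=s_++s_-+d+m=2s_-+d+\sum_ia_i .
\end{gathered}
\end{equation}
The thin set of Theorem~\ref{thm:intro} is
\[
Z=\{f\in U(K):\ \pi\circ f\in K^2\},
\]
where $K^2$ is the subfield of squares. It comes from the inseparable double cover obtained by pulling back $X$ along the squaring map of $\PP^1$. Let $N(y)$ be the number of elements of $U(K)\setminus Z$ of multidegree $y$.

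\subsection{Markings}
\begin{defi}
A \emph{marking} is a function $x\in K\setminus k$ together with divisors $\cA_i,\cB_i,\cE_i$ such that $\cA_i$ and $\cB_i$ are disjoint and
\[
\cM_i:=x^*(p_i)=\cA_i+\cB_i+2\cE_i\qquad(i=1,2,3).
\]
Its \emph{type} is the list of degrees $(a_i,b_i,e_i)$, which determines $d$ and $m$. It is \emph{separable} if $x\notin K^2$.
\end{defi}

We use sans-serif letters for multiplicities at a place. Define
\[
\theta_v(\sa,\sfb,\se)=
\begin{cases}
1&\text{if }\sa=\sfb=\se=0,\\
1/(1+z)&\text{if }\sa\sfb=\se=0\text{ and }\sa+\sfb>0,\\
(1-z)/(1+z)&\text{if }\sa\sfb=0\text{ and }\se>0,\\
0&\text{if }\sa\sfb>0.
\end{cases}
\]
Summing geometric series gives
\begin{equation}\label{eq:sigma}
\sigma_v:=\sum_{(\sa,\sfb,\se)\neq0}\theta_v(\sa,\sfb,\se)z^{\sa+\sfb+\se}=\frac{3z+z^2}{1-z^2}.
\end{equation}
The \emph{weight} of a marking is $\theta=\prod_{i,v}\theta_v(v(\cA_i),v(\cB_i),v(\cE_i))$. For a given type, $M$ denotes the number of separable markings and $M_\theta$ the sum of their weights. Both are unchanged when the three indices are permuted, by the action of $\mathrm{PGL}_2(\mathbf F_2)$, and when some $a_i$ is exchanged with $b_i$.

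\subsection{Lifting of the counting problem}
\begin{lemma}\label{lem:lift}
For $y\in\cone\cap\Pic(X)^\vee$ we have $N(y)\ll q^{s_++s_-}M$, and
\[
N(y)=q^{1-g}\varrho\,q^{s_++s_-}\Bigl(M_\theta\prod_v(1-z_v^2)+O\bigl(M\,q^{\eps d-\min(s_+,s_-)/4}\bigr)\Bigr).
\]
\end{lemma}

\begin{proof}
A point $f\in U(K)$ with $x=\pi\circ f$ is given by a nonzero rational section $w$ of $x^*\cO(2)$. Over a neighbourhood of $p_i$ the surface is toric. The rays of $S_-,A_i,E_i,B_i,S_+$ are, in this order,
\[
(0,-1),\ (1,0),\ (2,1),\ (1,1),\ (0,1).
\]
At a place $v$ above $p_i$, the vector $(v(\cM_i),\ord_vw)$ is uniquely a nonnegative combination of adjacent rays, and the coefficients are the intersection multiplicities of $f$ with these curves. So $f$ determines a marking and divisors $\cS_\pm=f^*S_\pm$ with
\begin{equation}\label{eq:w}
\dv w=\cS_+-\cS_-+\sum_i(\cB_i+\cE_i).
\end{equation}
Moreover $\cS_+$ is disjoint from $\cS_-$ and from all $\cA_i,\cE_i$, and $\cS_-$ is disjoint from all $\cB_i,\cE_i$. Conversely, all such data come from a unique $f$.

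Fix a marking and ignore the disjointness conditions. By Riemann--Roch, the number of triples $(\cS_+,\cS_-,w)$ satisfying \eqref{eq:w} is $O(q^{s_++s_-})$, which proves the upper bound. More precisely, it is
\[
q^{1-g}\varrho\,q^{s_++s_-}\bigl(1+O(q^{-s_+/4}+q^{-s_-/4})\bigr).
\]
This estimate is uniform in the class of $\cS_+-\cS_-$, and holds trivially if a degree is negative.

Now impose disjointness by M\"obius inversion. The local factor of the main term is $1-z^2$ away from the $\cM_i$, is $(1-z)^2$ on the $\cE_i$, and is $1-z$ at the other places. Its product over all places is $\theta\prod_v(1-z_v^2)$. The local factors of the error term are $1+O(z^{7/4})$ away from the $\cM_i$ and $O(1)$ on them. We conclude by \eqref{eq:divbound}.
\end{proof}

\subsection{The different}
Let $t$ be a uniformizer at $v$. Every $\varphi\in K_v$ is uniquely of the form $\varphi_0^2+t\varphi_1^2$, and then $d\varphi=\varphi_1^2\,dt$. Hence a nonzero exact differential has even order, and $\ord_vd\varphi\geq2\lfloor\ord_v\varphi/2\rfloor$.

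Consider a separable marking, and let $\cW$ be the different of $x\colon C\to\PP^1$. It has degree $2d+2g-2$. By what precedes,
\begin{equation}\label{eq:G}
\cW=2(\cE_1+\cE_2+\cE_3+\cG),\qquad\cG\geq0,\qquad\deg\cG=m+g-1.
\end{equation}

\section{Some generating series}

\subsection{Euler products}
A Hecke character is \emph{geometrically trivial} if it is trivial on the classes of degree $0$. For $\mathbf t=(t_1,\dots,t_r)$ put $|\mathbf t|=\max|t_j|$. We consider products
\[
P(\mathbf t)=\prod_vP_v(t_1^{\deg v},\dots,t_r^{\deg v}),
\]
where each $P_v$ is holomorphic on the polydisc on which it is estimated.

\begin{lemma}\label{lem:euler}
\begin{enumerate}
\item Let $\chi_1,\dots,\chi_r$ be Hecke characters of finite order with conductors at most $\cN$, and take the product over $v\notin\cN$. Suppose that
\[
P_v=1+\sum_j\chi_j(v)t_j+O(|\mathbf t|^2+z_v|\mathbf t|)\qquad(|\mathbf t|\leq z_v^{1/2}).
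\]
Then $P\ll q^{\eps\deg\cN}$ on the polydisc where $|t_j|\leq q^{-1-\eps}$ if $\chi_j$ is geometrically trivial, and $|t_j|\leq q^{-1/2-\eps}$ otherwise.
\item Take the product over all $v$, and suppose that $P_v=1+\sum_jt_j+O(z_v^{3/2})$ for $|\mathbf t|\leq z_v^{9/10}$. Then the coefficient of $\prod t_j^{n_j}$ in $P$ is
\[
\varrho^rq^{\sum n_j}\Bigl(\prod_v(1-z_v)^rP_v(z_v,\dots,z_v)+O(q^{-\min n_j/20})\Bigr).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), $P$ is the product of the $L(t_j,\chi_j)$, of a bounded Euler product, and of factors at $\cN$ controlled by \eqref{eq:divbound}. If $\chi$ is geometrically trivial, $L(t,\chi)$ is bounded for $|t|\leq q^{-1-\eps}$. Otherwise, by Weil's theorem (see \cite[Chapter 9]{Ros}), it is a polynomial of degree at most $D=\deg\cN+2g$ whose inverse roots have modulus $q^{1/2}$. Comparing with the Euler product gives, for $|t|\leq q^{-1/2-\eps}$,
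\[
|\log L(t,\chi)|\ll\sum_{n\geq1}\min(q^n,Dq^{n/2})|t|^n\ll1+D^{1-2\eps}.
\]

In (2), $P$ is the product of the zeta functions $Z_C(t_j)$ and of a function which is holomorphic and bounded for $|\mathbf t|\leq q^{-9/10}$. The coefficients of $Z_C$ are $\varrho q^n+O(1)$, and the claim follows by convolution.
\end{proof}

The constant that will appear is
\begin{equation}\label{eq:S}
\mathfrak S=q^{1-g}\varrho^7\prod_v\frac{(1-z_v)^8(1+8z_v+z_v^2)}{1-z_v^2}.
\end{equation}

\subsection{Ray class characters}
\begin{prop}\label{prop:ray}
Suppose that $m-e_3\geq\eta d$. Then $M\ll q^{d+m}$, and there is $\delta=\delta(\eta)>0$ such that
\[
M_\theta=q^{d+m}\bigl(\mathfrak S+O(q^{-\delta\min_i\min(a_i,b_i,e_i)})\bigr).
\]
\end{prop}

\begin{proof}
We treat $M_\theta$. The argument applies unchanged, with another constant, when $\theta_v$ is replaced by the indicator function of $\sa\sfb=0$, and this gives the bound for $M$.

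We may assume $a_3\geq b_3$, so that $b_3+e_3\leq d/2$. Also $2a_3\geq d-2e_3\geq m-e_3\geq\eta d$. There are $O(q^d)$ squares $x$ of degree $d$, each with $O(q^{\eps d})$ markings. Since $m\geq\eta d$, we may include the inseparable markings.

Put
\[
\lambda_v(0,\sfb,\se)=\theta_v(0,\sfb,\se),\qquad
\lambda_v(1,\sfb,\se)=\theta_v(1,\sfb,\se)-\theta_v(0,\sfb,\se),
\]
and $\lambda=\prod_v\lambda_v$. The factor of the weight with $i=3$ equals $\sum_{\cD}\lambda(\cD,\cB_3,\cE_3)$, summed over reduced $\cD\leq\cA_3$. We have $|\lambda_v|\leq1$ and $|\lambda_v(1,0,0)|\leq z_v$, so
\[
\sum_{\deg\cD\leq d}|\lambda(\cD,\cB_3,\cE_3)|\ll q^{\eps d}.
\]

Fix $\cB_3,\cE_3,\cD$ with $\deg\cD\leq a_3$, and put $\cN=\cD+\cB_3+2\cE_3$. We must count, with weights, the six divisors of indices $1$ and $2$, with $\cM_1,\cM_2,\cN$ pairwise disjoint, together with a function $x\equiv1\bmod\cN$ of divisor $\cM_1-\cM_2$. The number of such $x$ is
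\[
\frac{q-1}{h_C\,\phi(\cN)}\sum_\chi\chi(\cM_1-\cM_2),\qquad
\phi(\cN)=q^{\deg\cN}\prod_{v\in\cN}(1-z_v).
\]
Here $\chi$ runs over the characters of the ray class group of degree $0$ modulo $\cN$. Extend each to a Hecke character of finite order, extending the trivial one trivially. The generating series of the six divisors satisfies Lemma~\ref{lem:euler}(1) with the characters $\chi,\chi,\chi^2,\chi^{-1},\chi^{-1},\chi^{-2}$. We bound its coefficients by Cauchy's inequality.

\emph{Characters with $\chi^2$ geometrically nontrivial.} The coefficient is $O(q^{d-(e_1+e_2)/2+\eps d})$. There are $O(q^{d/2})$ pairs $(\cB_3,\cE_3)$, so the total contribution is $O(q^{d+(m+e_3)/2+\eps d})$.

\emph{Characters $\chi\neq1$ with $\chi^2$ geometrically trivial.} The coefficient is $O(q^{d+\eps d})$. The squares have index $q_v^{\lfloor n/2\rfloor}$ among the units modulo $v^n$. So the proportion of these characters is $O(q^{\eps d-e_3-\deg\lceil\cB_3/2\rceil})$. A divisor $\cB$ equals $\lceil\cB_3/2\rceil$ for at most $2^{\#\operatorname{supp}\cB}$ divisors $\cB_3$. Hence the sum of these proportions over $(\cB_3,\cE_3)$ is $O(q^{\eps d})$, and the total contribution is $O(q^{d+\eps d})$.

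Both contributions are $O(q^{d+m-\eta d/3})$.

\emph{The trivial character.} The sum of $|\lambda|\,q^{\deg\cD/2}/\phi(\cN)$ over all reduced $\cD$ is $O(q^{\eps d-b_3-2e_3})$. So we may drop the condition $\deg\cD\leq a_3$, at the cost of $O(q^{d+m+\eps d-a_3/2})$. What remains is $(q-1)h_C^{-1}q^{-b_3-2e_3}$ times a coefficient of the Euler product in eight variables with local factor
\[
1+\sum_{i=1}^2\sum_{(\sa,\sfb,\se)\neq0}\theta_v(\sa,\sfb,\se)\,t_{A_i}^{\sa}t_{B_i}^{\sfb}t_{E_i}^{\se}
+\frac1{1-z}\sum_{\substack{(\mathsf d,\sfb,\se)\neq0\\ \mathsf d\leq1}}\lambda_v(\mathsf d,\sfb,\se)\,z^{\mathsf d}\,t_{B_3}^{\sfb}t_{E_3}^{\se}.
\]
Lemma~\ref{lem:euler}(2) applies. Since $\sum_{\mathsf d}\lambda_v(\mathsf d,\sfb,\se)z^{\mathsf d}=(1-z)\sum_{\sa}\theta_v(\sa,\sfb,\se)z^{\sa}$, the value of the local factor at $(z,\dots,z)$ is
\[
2+3\sigma_v-\frac1{1-z}=\frac{1+8z+z^2}{1-z^2}.
\]
The exponent of $q$ is $(2d-e_1-e_2)+(b_3+e_3)-(b_3+2e_3)=d+m$. Finally $(q-1)h_C^{-1}\varrho^8=q^{1-g}\varrho^7$.
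\end{proof}

\subsection{Logarithmic differentials}\label{subsec:log}
Let $L\simeq K^*/K^{*2}$ and $L_v\simeq K_v^*/K_v^{*2}$ be the groups of differentials $\dlog\varphi=d\varphi/\varphi$. A nonzero element of $L_v$ has order $-1$ or even order $\geq0$. For $n\geq0$, let $L_v^n$ be the subgroup of elements of order at least $2n$. It is the image of the units $1+t\varphi_1^2$ with $\ord_v\varphi_1\geq n$. Thus $L_v^0$ has index $2$, and the leading coefficient identifies $L_v^n/L_v^{n+1}$ with the residue field. We normalize Haar measure so that $\vol L_v^n=z^n$.

Let $\bL\simeq L\times L$ be the group of triples $\omega=(\omega_1,\omega_2,\omega_3)$ of elements of $L$ with sum zero. Define $\bL_v$ and $\bL_v^n$ in the same way, with $\vol\bL_v^0=1$.

\begin{lemma}\label{lem:dlog}
The map
\[
x\longmapsto\Bigl(\frac{dx}{x+1},\ \frac{dx}{x(x+1)},\ \frac{dx}x\Bigr)
\]
is a bijection from $K\setminus K^2$ onto the set of elements of $\bL$ with nonzero entries.
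\end{lemma}

\begin{proof}
The image has nonzero entries, and $x=\omega_1/\omega_2$. Conversely, write $\omega_i=u_i\,dt$ with $u_i\neq0$, for a separating element $t$. In characteristic $2$ second derivatives vanish, so $u=\varphi'/\varphi$ satisfies $u'=u^2$. This says that $\dlog u_i=\omega_i$. Put $x=u_1/u_2$, so that $x+1=u_3/u_2$. Then $\dlog x=\omega_1+\omega_2=\omega_3\neq0$ and $\dlog(x+1)=\omega_1$.
\end{proof}

In the rest of this section $\{i,j,l\}=\{1,2,3\}$. For a separable marking, $\dv\omega_i=\cW-\cM_j-\cM_l$. By \eqref{eq:G}, this reads
\begin{equation}\label{eq:divomega}
\dv\omega_i=2\cE_i+2\cG-(\cA_j+\cB_j+\cA_l+\cB_l).
\end{equation}
We shall sum over $\omega$, $\cA_i$, $\cB_i$ and $\cG$, and recover the $\cE_i$ from this formula.

A \emph{label} is a tuple $\tau=(\sa_1,\sfb_1,\sa_2,\sfb_2,\sa_3,\sfb_3,\sm)$ of nonnegative integers such that at most one of the first six is nonzero, and their sum $\sfc$ is at most $2\sm+1$. Put $\sfc_i=\sa_i+\sfb_i$ and, for $\omega\in\bL_v$,
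\[
\se_i=\tfrac12(\ord_v\omega_i+\sfc_j+\sfc_l)-\sm,
\]
which is $\infty$ if $\omega_i=0$. Let $\Omega_\tau\subset\bL_v$ be the set on which, for each $i$, we have $\se_i\geq0$ and $\omega_i$ has a pole exactly when $\sfc_j+\sfc_l$ is odd. If $\sfc$ is odd and less than $2\sm+1$, then $\Omega_\tau$ is empty. Otherwise it is a coset of an open subgroup of $\bL_v^0$, and
\begin{equation}\label{eq:vol}
\vol\Omega_\tau=z^{2\sm-\lfloor\sfc/2\rfloor}.
\end{equation}
Define $\Phi_\tau(\omega)=\prod_i\theta_v(\sa_i,\sfb_i,\se_i)$ if $\omega\in\Omega_\tau$ and at most one of the three triples $(\sa_i,\sfb_i,\se_i)$ is nonzero. Put $\Phi_\tau(\omega)=0$ otherwise.

Fix a type. The symbol $\sum_{\cG}$ denotes a sum over divisors of degree $m+g-1$. The symbol $\sum_{\cA,\cB}$ denotes a sum over divisors $\cA_i,\cB_i$ of degrees $a_i,b_i$ whose multiplicities, together with that of $\cG$, form a label $\tau_v$ at every place.

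\begin{lemma}\label{lem:param}
Separable markings of the given type correspond bijectively to the tuples $(\cG,\cA,\cB,\omega)$ as above for which $\omega\in\bL$ has nonzero entries and $\prod_v\Phi_{\tau_v}(\omega)\neq0$. This product is the weight of the marking.
\end{lemma}

\begin{proof}
A marking gives such a tuple by \eqref{eq:divomega}. The inequality $\sfc\leq2\sm+1$ holds because the poles of the $\omega_i$ are simple.

Conversely, given a tuple, let $x$ be as in Lemma~\ref{lem:dlog}, and let $\cE_i$ have multiplicities $\se_i$. Since $(\omega_1:\omega_2:\omega_3)=(x:1:x+1)$, the multiplicity of $x^*(p_i)$ at $v$ is
\[
\ord_v\omega_i-\min_{i'}\ord_v\omega_{i'}=2\se_i+\sfc_i .
\]
So we obtain a marking. Taking degrees in \eqref{eq:divomega} and using
\begin{equation}\label{eq:cj}
a_j+b_j+a_l+b_l=2(m+e_i)
\end{equation}
gives $\deg\cE_i=e_i$.
\end{proof}

\begin{prop}\label{prop:poisson}
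Fix $\cG$ and a finite set $\Sigma$ of places, containing its support, of total degree at most $2d+g$. For each place $v$ and each label $\tau$ with $\sm=v(\cG)$, let $\varphi_{v,\tau}$ be a function supported on $\Omega_\tau$. Assume that it is the indicator function of $\Omega_\tau$ if $v\notin\Sigma$. If $v\in\Sigma$, assume that it is bounded by $1$ and that on $\Omega_\tau$ it depends only on which $\se_i$ vanish. Then
\[
\sum_{\cA,\cB}\sum_{\omega\in\bL}\prod_v\varphi_{v,\tau_v}(\omega)
=\sum_{\cA,\cB}\prod_v\int\varphi_{v,\tau_v}
+O\Bigl(q^{d+\eps d}\bigl(q^{m-d/2}+q^{-\min e_i}\bigr)\Bigr).
\]
\end{prop}

\begin{proof}
In the restricted product of the $L_v$, the group $L$ meets $\prod L_v^0$ in a copy of $\Pic(C)[2]$, and the quotient by $L+\prod L_v^0$ is $\Pic(C)/2$. So $L$ is discrete, of covolume $2$. Poisson summation turns the inner sum on the left into
\[
\frac14\sum_\chi\prod_v\int\varphi_{v,\tau_v}\,\chi_v ,
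\]
where $\chi$ runs over the characters of the restricted product of the $\bL_v$ that are trivial on $\bL$.

Let $\iota_i$ send a differential to the triple which has $0$ in position $i$ and this differential in the other two positions. Then $\chi_i=\chi\circ\iota_i$ is a Hecke character of order at most $2$, and $\chi_1\chi_2\chi_3=1$. Hence the number of geometrically trivial $\chi_i$ is $0$, $1$ or $3$. It is $3$ for exactly four characters. These are trivial on the support of our function, because the degrees \eqref{eq:cj} are even. They give the main term.

Each $\varphi_{v,\tau}$ is invariant under $\bL_v^{\sm+1}$, and under $\bL_v^0$ if $v\notin\Sigma$. So the $\chi_i$ that contribute have conductor at most $\sum_{v\in\Sigma}(2v(\cG)+2)v$, which has degree $O(d+1)$. For fixed $\chi$, the sum over $\cA,\cB$ is a coefficient of an Euler product in six variables. Its factor at $v\notin\Sigma$ is $1+\sum_i\chi_i(v)(t_{A_i}+t_{B_i})$, so Lemma~\ref{lem:euler}(1) bounds the product of these factors. Its factor at $v\in\Sigma$ is
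\begin{equation}\label{eq:ramified}
\sum_\tau\prod_it_{A_i}^{\sa_i}t_{B_i}^{\sfb_i}\int\varphi_{v,\tau}\,\chi_v,
\end{equation}
which has $O(\sm+1)$ terms.

Each $\varphi_{v,\tau}$ is a combination, with bounded coefficients, of the indicator functions of the eight sets $\{\omega\in\Omega_\tau:\se_i\geq1\text{ for }i\in I\}$. Each of these is empty or a coset of an open subgroup $H\subset\bL_v^0$. The integral of $\chi_v$ over such a coset has modulus $\vol H$ if $\chi_v$ is trivial on $H$, and is zero otherwise. The sum of these moduli over all characters of $\bL_v^0$ is $1$. Also, only $O(1)$ characters $\chi$ have a given restriction to $\prod\bL_v^0$.

We have $\sum(a_i+b_i)=d+2m$. By Cauchy's inequality and \eqref{eq:divbound}, the characters with no geometrically trivial $\chi_i$ therefore contribute $O(q^{d/2+m+\eps d})$.

Suppose finally that $\chi_3$ alone is geometrically trivial. We now sum only over the characters of $\bL_v^0$ that are trivial on $H_3=\iota_3(L_v^0)$. The sum of the moduli becomes $[H_3:H\cap H_3]^{-1}$. One of $\sfc_1,\sfc_2$ is zero, so one of $\omega_1,\omega_2$ has order at least $2\sm-\sfc_3$ throughout $\Omega_\tau$. Hence
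\[
[H_3:H\cap H_3]^{-1}\leq z^{\sm-\sfc_3/2}.
\]
On the polydisc of Lemma~\ref{lem:euler}(1), the monomial in \eqref{eq:ramified} has modulus at most $z^{\sfc_3}$. So the places of $\Sigma$ contribute $O(q^{\eps d-m})$ in all. By \eqref{eq:cj}, these characters contribute
\[
O\bigl(q^{\eps d-m+(d-2e_3)+(m+e_3)}\bigr)=O(q^{d-e_3+\eps d}).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:mainterm}
We have $\sum_{\cG}\sum_{\cA,\cB}\prod_v\vol\Omega_{\tau_v}\ll q^{d+m}$, and
\[
\sum_{\cG}\sum_{\cA,\cB}\prod_v\int\Phi_{\tau_v}
=q^{d+m}\bigl(\mathfrak S+O(q^{-\min_i\min(a_i,b_i,m)/20})\bigr).
\]
\end{lemma}

\begin{proof}
The second sum is $q^{-2\deg\cG}$ times a coefficient of the Euler product in seven variables with local factor $P_v=\sum_\tau z^{-2\sm}\,\mathbf t^\tau\int\Phi_\tau$.

On $\bL_v^0$, the set where exactly one $\se_i$ is positive has volume $O(z)$, and there $\Phi_0=1+O(z)$. The set where at least two are positive is $\bL_v^1$, of volume $z^2$. So the constant term of $P_v$ is $1+O(z^2)$. Likewise the linear coefficients are $1+O(z)$. By \eqref{eq:vol}, the remaining terms add up to $O(z^{17/10})$ for $|\mathbf t|\leq z^{9/10}$. Thus Lemma~\ref{lem:euler}(2) applies. It also applies with $\vol\Omega_\tau$ in place of $\int\Phi_\tau$, which proves the first assertion.

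The main term is $\varrho^7q^{d+m+1-g}\prod_v(1-z)^7P_v(z,\dots,z)$. To compute
\[
P_v(z,\dots,z)=\sum_\tau z^{\sfc-\sm}\int\Phi_\tau,
\]
we fix the three triples $(\sa_i,\sfb_i,\se_i)$ and sum over $\sm$.

If all three vanish, the three forms have order exactly $2\sm$. This set has volume $z^{2\sm}(1-z)(1-2z)$, and the sum over $\sm$ is $1-2z$.

Suppose instead that the first triple is $(\sa,\sfb,\se)\neq0$. The conditions are then $\ord_v\omega_1=2(\se+\sm)$ and $\ord_v\omega_2=2\sm-\sfc$. For even $\sfc$ we have $\sm\geq\sfc/2$, and the volume is $(1-z)^2z^{\se+2\sm-\sfc/2}$. For odd $\sfc$ we have $\sm=(\sfc-1)/2$, and the volume is $(1-z)z^{\se+\sm}$. In both cases the sum over $\sm$ is $(1-z)\,\theta_v(\sa,\sfb,\se)\,z^{\sa+\sfb+\se}$. By \eqref{eq:sigma},
\[
P_v(z,\dots,z)=1-2z+3(1-z)\sigma_v=\frac{1+8z+z^2}{1+z},
\]
in agreement with \eqref{eq:S}.
\end{proof}

\section{Counting global sections}

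\begin{lemma}\label{lem:lines}
Let $V$ be a vector bundle of rank $2$ on a smooth, projective, geometrically integral $k$-curve of genus $g$. The number of lines in its generic fibre that contain a nonzero global section is $O(1+q^{\chi(V)})$.
\end{lemma}

\begin{proof}
If there are two such lines, then $V$ contains $\cO\oplus\cO$ with torsion quotient. So $h^1(V)\leq2g$ and $h^0(V)\leq\chi(V)+2g$.
\end{proof}

\begin{prop}\label{prop:lattice}
For every type, $M\ll q^{d+m}\bigl(1+q^{m+e_3-d/2}\bigr)$.
\end{prop}

\begin{proof}
We may assume $b_3\leq a_3$, that is, $b_3\leq d/2-e_3$. Put $r=m+e_3$.

Consider a separable marking. Write the four disjoint divisors $\cA_1,\cB_1,\cA_2,\cB_2$ as $\cP_\nu+2\cP'_\nu$ for $1\leq\nu\leq4$, with $\cP_\nu$ reduced. Similarly write $\cB_3=\cB^0+2\cB'$ with $\cB^0$ reduced. Put
\[
j=\sum_\nu\deg\cP'_\nu,\qquad l=\deg\cB'.
\]
We first fix the degrees of all these divisors. For given $j$ and $l$ there are $O((j+1)^3)$ possibilities.

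The form $\omega_3=dx/x$ has polar divisor $\cP=\sum\cP_\nu$, of degree $2(r-j)$ by \eqref{eq:cj}. Along $\cM_3$ it has the same order as $d(x+1)$. Hence
\[
\dv\omega_3=2(\cB'+\cE_3+\cR)-\cP
\]
for an effective divisor $\cR$, and $\cB'+\cE_3+\cR$ is disjoint from $\cP$.

\emph{Step 1: there are $O(q^{2(r-j)+l/2})$ possibilities for $((\cP_\nu)_\nu,\omega_3,\cB',\cE_3)$.}
Let $\cN$ be the sum of $\cB'$ and of whichever of $\cE_3,\cR$ has smaller degree. Its degree $n$ is at most $(r-j+l+g)/2$. There are $O(q^n)$ choices for its two summands, and together with $\omega_3$ they determine $\cB'$ and $\cE_3$.

One of the $\cP_\nu$ has degree $n'\geq(r-j)/2$. Fix the other three, in $O(q^{2(r-j)-n'})$ ways, and call their sum $\cQ$. The remaining one is determined by $\omega_3$.

Choose representatives $\cD_0$, not necessarily effective, of the $h_C$ classes of degree $r-j$. For one of them, $\omega_3=\dlog\varphi$ with $\dv\varphi=\cP-2\cD_0$. Then
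\[
\dv\varphi\geq\cQ-2\cD_0,\qquad\dv d\varphi\geq2\cN-2\cD_0 .
\]
These conditions define a subsheaf of $\cO_C(2\cD_0-\cQ)$ which is a module over the squares in $\cO_C$. It has colength $n$, by the formula $d(\varphi_0^2+t\varphi_1^2)=\varphi_1^2\,dt$. So it is a vector bundle of rank $2$ on the Frobenius twist of $C$, with Euler characteristic $n'-n+1-g$. The form $\omega_3$ depends only on the line spanned by $\varphi$ over $K^2$. By Lemma~\ref{lem:lines}, it has $O(1+q^{n'-n})$ possible values.

The total is $O(q^{2(r-j)}(1+q^{n-n'}))$, and $n-n'\leq(l+g)/2$.

\emph{Step 2: the remaining data.}
There are $O(q^j)$ choices for the $\cP'_\nu$ and $O(q^{b_3-2l})$ for $\cB^0$. The marking is then determined by $x$. With $\varphi$ as above, $x=\varphi u^2$ for some $u\in K^*$, and $\dv u=\cE_1-\cE_2-\cH$. Here $\cH$ is a divisor, not necessarily effective, determined by the data already fixed.

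Choose a representative $\cD_1$ of the class of $\cE_2$, in $h_C$ ways. Then $u=u_1/u_2$, where $(u_1,u_2)$ is a global section of $\cO_C(\cD_1+\cH)\oplus\cO_C(\cD_1)$. This bundle has degree $e_1+e_2$.

Suppose that there is a solution $x_0=\varphi u_0^2$. Both $x$ and $x_0$ are congruent to $1$ modulo $\cB_3+2\cE_3$. Since $x/x_0-1=(u/u_0-1)^2$, we get
\[
u/u_0\equiv1\bmod\cN',\qquad\cN'=\cE_3+\cB'+\cB^0 .
\]
Along $\cN'$ the function $u_0$ generates $\cO_C(\cH)$. Thus $u_1-u_0u_2$ vanishes along $\cN'$ as a section of $\cO_C(\cD_1+\cH)$. This condition defines a subsheaf of colength $e_3+b_3-l$. By Lemma~\ref{lem:lines}, there are $O(1+q^{e_1+e_2-e_3-b_3+l})$ possibilities for $x$.

Combining the two steps gives
\[
M\ll\sum_{j,l\geq0}(j+1)^3q^{2r-j+l/2}\bigl(q^{b_3-2l}+q^{e_1+e_2-e_3-l}\bigr)\ll q^{2r+b_3}+q^{d+m}.
\]
Finally, $2r+b_3\leq2m+e_3+d/2$.
\end{proof}

\section{The main result}

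Recall that $N(y)$ counts the morphisms of multidegree $y$ in $U(K)\setminus Z$.

\begin{thm}\label{thm:main}
Let $y\in\Pic(X)^\vee$.
\begin{enumerate}
\item We have $N(y)=0$ unless $y\in\cone$ and $m\geq1-g$. Every element of $Z$ has even height.
\item Uniformly in $y$, we have $N(y)\ll q^{h(y)}$.
\item For every $\eta>0$ there is $\delta>0$ such that
\[
N(y)=\gamma(X)\,q^{h(y)}\bigl(1+O(q^{-\delta h(y)})\bigr)
\]
whenever all of $a_i$, $b_i$, $e_i$, $s_\pm$, $m$ and $|m-e_i|$ are at least $\eta\,h(y)>0$.
\item The cone $\cone\cap\{m\geq0\}$ accounts for $13/14$ of the integral defining $\alpha(X)$, and $\alpha(X)=1/46080$.
\end{enumerate}
\end{thm}

We first draw the consequences. The following corollary contains Theorem~\ref{thm:intro}.

\begin{cor}\label{cor:asymp}
As $n\to\infty$,
\[
\#\{f\in U(K)\setminus Z:\ h(f)=n\}\sim\frac{13}{14}\,\alpha(X)\gamma(X)\,n^7q^n .
\]
For odd $n$, the left side counts all the points of $U(K)$ of height $n$.
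\end{cor}

\begin{proof}
The linear form $h$ is primitive. By point 4, the number of $y\in\cone\cap\Pic(X)^\vee$ with $h(y)=n$ and $m\geq1-g$ is asymptotic to $\frac{13}{14}\alpha(X)n^7$. Those not covered by point 3 lie near finitely many fixed hyperplanes, and there are $O(\eta n^7+n^6)$ of them, with a constant independent of $\eta$. Apply point 2 to these and point 3 to the others. Let $n\to\infty$ and then $\eta\to0$. The last assertion follows from point 1.
\end{proof}

\begin{cor}
There is no subset $T\subset X(K)$, thin or not, which contains the points of the negative curves and outside which the Manin--Peyre formula holds. Moreover, Manin~I, Manin~II and geometric Manin fail for every nonempty open subset of $U$.
\end{cor}

\begin{proof}
The first assertion and the failure of Manin~I follow from Corollary~\ref{cor:asymp} for odd $n$. If $h(y)$ is odd and $m<1-g$, then by point 1 no morphism of multidegree $y$ meets $U$, over any finite extension of $k$. By point 4 there are such $y$ in $\cone$ arbitrarily far from its boundary.
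\end{proof}

\begin{rem}
The obstruction in point 1 is not confined to $X$. Let $Y$ be a smooth projective variety over a finite field of characteristic $p$, let $\xi$ be a rational function with $d\xi\neq0$, and let $D$ be the divisor of zeros and poles of $d\xi$. Then $\cO(D)\subset\Omega^1_Y$. If $\xi\circ f$ is not a $p$-th power and $f$ does not map into the support of $D$, then $f^*\cO(D)\to\Omega_C^1$ is nonzero. Hence $\langle y,D\rangle\leq2g-2$. On $X$, with $\xi=\pi$, one has $D\sim2\sum E_i-2F$.

For another example, take $p=2$ and let $Y$ be the blow-up of the seven points of $\PP^2(\mathbf F_2)$, with line class $\ell$ and total exceptional divisor $E$. For $\xi=x_1x_2(x_1+x_2+1)$ in affine coordinates, one finds $D\sim2E-4\ell$, so $D\cdot(-K_Y)=2>0$. Again an open subcone of the dual effective cone is lost outside a thin set. We have no asymptotic formula for this surface. These examples suggest asking whether, in positive characteristic, $\alpha$ should be computed from the cone spanned by the classes of free curves.
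\end{rem}

\section{Proof of Theorem \ref{thm:main}}

Point 4 is proved in the appendix.

\subsection{Proof of point 1}
The multidegree of a point of $U(K)$ lies in $\cone$. If the point is not in $Z$, its marking is separable, and \eqref{eq:G} gives $m\geq1-g$.

Let $f\in Z$. If $x=\pi\circ f$ is constant, then $d=a_i=0$. Otherwise each $\cM_i$ is divisible by $2$, and so is $\cA_i$, since it is disjoint from $\cB_i$. In both cases $h=2s_-+d+\sum a_i$ is even.

\subsection{Proof of point 2}
By Lemma~\ref{lem:lift} and \eqref{eq:rel}, it suffices to prove that
\begin{equation}\label{eq:Mbound}
M\ll q^{d+m}
\end{equation}
for all types. Assume that $e_3=\min e_i$.

If $m+e_3\leq d/2$, use Proposition~\ref{prop:lattice}. If $m-e_3\geq d/10$, use Proposition~\ref{prop:ray}. In the remaining case $e_3>d/5$, and hence $m\leq d-3e_3<2d/5$. By Lemma~\ref{lem:param}, $M$ is at most the sum over $\cG$ of the left side of Proposition~\ref{prop:poisson}, taken with $\Sigma=\operatorname{supp}\cG$ and with the indicator functions of the $\Omega_\tau$ at all places. The main terms add up to $O(q^{d+m})$ by Lemma~\ref{lem:mainterm}. The error terms add up to $O(q^{d+m+\eps d-d/10})$.

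\subsection{Proof of point 3}
Here $\eta h\leq d\leq h$. By \eqref{eq:gamma} and \eqref{eq:S},
\[
\gamma(X)=q^{1-g}\varrho\,\mathfrak S\prod_v(1-z_v^2).
\]
In view of Lemma~\ref{lem:lift} and \eqref{eq:Mbound}, it suffices to prove that
\begin{equation}\label{eq:goal}
M_\theta=q^{d+m}\bigl(\mathfrak S+O(q^{-\delta d})\bigr)
\end{equation}
for some $\delta>0$. Assume again that $e_3=\min e_i$. If $m-e_3\geq\eta d$, this is Proposition~\ref{prop:ray}. So suppose that $e_3-m\geq\eta d$. Since $d\geq m+3e_3$, we then have
\begin{equation}\label{eq:margin}
m+e_3-d/2\leq-\eta d/2 .
\end{equation}

For a label with $\sm=0$, write $\Phi_\tau=\mathbf 1_{\Omega_\tau}+\Psi_\tau$. Then $|\Psi_\tau|\leq1$. If $\sfc=1$, we have $\Psi_\tau=O(z)$. If $\sfc=0$, then on $\bL_v^0$ the function $\Psi_\tau$ is $0$ where all $\se_i$ vanish, is $O(z)$ where exactly one is positive, and is $-1$ on $\bL_v^1$.

Insert this decomposition in Lemma~\ref{lem:param} at all $v\notin\cG$, and expand the product. We obtain
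\[
M_\theta=\sum_{\cG}\sum_{\cD}S(\cG,\cD),
\]
where $\cD$ runs over the reduced divisors disjoint from $\cG$. Here $S(\cG,\cD)$ is the left side of Proposition~\ref{prop:poisson}, formed with $\Phi_\tau$ on $\cG$, with $\Psi_\tau$ on $\cD$, and with indicator functions elsewhere.

The expansion is finite for each $\omega$ with nonzero entries. The other $\omega$ do not contribute to any $S(\cG,\cD)$. Indeed, if $\omega_3=0$, say, a nonzero term must have $\sfc_1=\sfc_2=0$ at every place. On $\cG$ this holds because $\se_3=\infty$. Elsewhere it holds because $\sfc\leq1$ and $\omega_3$ has no pole. This contradicts $a_1>0$.

\emph{Large $\cD$.} Put $\kappa=\eta/4$, and consider the terms with $\deg\cD>\kappa d$. Let $(\cG,\cA,\cB,\omega)$ contribute to one of them. Define a divisor $\cJ$, supported away from $\cG$ and from the poles of $\omega$, by
\[
v(\cJ)=\max\{n:\ \omega\in\bL_v^n\},
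\]
and put $j=\deg\cJ$. By Lemma~\ref{lem:param} and its proof, $(\cG+\cJ,\cA,\cB,\omega)$ defines a separable marking of type $(a_i,b_i,e_i-j)$. In particular $j\leq d$. For this type, $d$ and $m$ are replaced by $d-2j$ and $m+j$. By Proposition~\ref{prop:lattice} and \eqref{eq:margin}, the number of these markings is
\[
O\bigl(q^{d+m}(q^{-j}+q^{-\eta d/2})\bigr).
\]
Each arises from $O(q^{\eps d})$ pairs $(\cG,\cD)$, since $\cG\leq\cG+\cJ$ and $\cD$ is supported on the zeros and poles of the $\omega_i$. The corresponding term is bounded by $1$. If $j\leq\kappa d/2$, it is $O(q^{\eps d-\kappa d/2})$, because $\Psi_{\tau_v}(\omega)=O(z_v)$ away from $\cJ$. Summing over $j$, the large $\cD$ contribute $O(q^{d+m+\eps d-\kappa d/2})$.

\emph{Small $\cD$.} There are $O(q^{m+\kappa d})$ pairs $(\cG,\cD)$ with $\deg\cD\leq\kappa d$. Apply Proposition~\ref{prop:poisson} to each. By \eqref{eq:margin} and $e_3\geq\eta d$, the errors add up to $O(q^{d+m+\eps d-\eta d/4})$.

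It remains to restore the large $\cD$ in the main terms. For $\sm=0$, the integral of $\Psi_\tau$ is $O(z^2)$ if $\sfc=0$ and $O(z)$ if $\sfc=1$. For fixed $\cG,\cA,\cB$, it follows that
\[
\sum_{\deg\cD>\kappa d}\ \prod_{v\in\cD}\Bigl|\int\Psi_{\tau_v}\Bigr|
\leq q^{-\kappa d/2}\prod_{v\notin\cG}\Bigl(1+q_v^{1/2}\Bigl|\int\Psi_{\tau_v}\Bigr|\Bigr)
\ll q^{\eps d-\kappa d/2}.
\]
By the first assertion of Lemma~\ref{lem:mainterm}, restoring them costs $O(q^{d+m+\eps d-\kappa d/2})$. The complete sum over $\cD$ is $\prod_v\int\Phi_{\tau_v}$. The second assertion of that lemma now gives \eqref{eq:goal}.\qed

\section{Appendix: proof of point 4 of Theorem \ref{thm:main}}

In the lattice coordinates $(d,s_-,a_i,e_i)$, we have $h=2s_-+d+\sum a_i$. We integrate $\exp(-h)$.

If the condition $s_+\geq0$ is omitted from the definition of $\cone$, the integral is
\[
\frac12\int_0^\infty\exp(-u)\Bigl(\frac{u-1+\exp(-u)}2\Bigr)^3du=\frac7{48}.
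\]
We must subtract the part where $s_+<0$. There, use $s=-s_+$ in place of $d$ as a coordinate. By \eqref{eq:rel},
\[
h=s+3s_-+2\sum a_i+\sum e_i,
\]
and the integral over the positive orthant is $1/24$. From this orthant we must remove the three disjoint regions $b_i<0$. The first is defined by
\[
e':=e_1-(s+s_-+a_2+a_3+e_2+e_3)>0 .
\]
On it $h=2s+4s_-+2a_1+3a_2+3a_3+e'+2e_2+2e_3$, so its integral is $1/576$. Therefore
\[
\int_{\cone}\exp(-h)\,dy=\frac7{48}-\Bigl(\frac1{24}-\frac3{576}\Bigr)=\frac7{64},
\qquad\alpha(X)=\frac{7}{64\cdot7!}=\frac1{46080}.
\]

On the part where $m\leq0$, use the coordinates $(s_-,a_i,b_i,-m)$. The Jacobian of this change of variables has absolute value $4$. We have
\[
d=\sum(a_i+b_i)-2m,\qquad2e_i=d-a_i-b_i,\qquad s_+=s_-+\sum a_i-m .
\]
So this part of the cone is exactly the positive orthant, and on it
\[
h=2s_-+2\sum a_i+\sum b_i-2m .
\]
Its integral is $\frac14\cdot\frac1{2\cdot8\cdot2}=\frac1{128}$, which is one fourteenth of $7/64$.\qed

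\end{document}
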